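\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title[A short proof of the log-concave circular law]{A short proof of the
  circular law for unconditional log-concave random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Adamczak and Chafa\"{\i} proved the almost sure circular law for real
  random matrices whose entries have an isotropic, unconditional and
  log-concave joint law. We give a short proof of this theorem. One
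  fractional moment bound for a ratio of determinants, obtained by expanding
  in principal minors, replaces all the estimates on individual singular
  values. The limit is read off from the second moment of a Gaussian
  determinant, so that neither the limiting singular value distribution nor
  the Gaussian circular law is needed.
\end{abstract}

\maketitle

\section{Introduction}

The spectral measure of an $n\times n$ matrix $A$ is the probability measure
$\nu_A=\frac1n\sum_{i=1}^n\delta_{\lambda_i}$ on $\C$, where the $\lambda_i$
are the eigenvalues of $A$, repeated according to algebraic multiplicity. A
sequence of random matrices $A_n$ obeys the circular law if
$\nu_{A_n/\sqrt n}$ approaches the uniform distribution on the unit disc.

For i.i.d.\ entries, this behaviour was found by Mehta \cite{Mehta} in the
complex Gaussian case. After the work of Girko \cite{Girko}, Bai \cite{Bai}
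and others, Tao and Vu \cite{TV} established it under a second moment
assumption alone; see the survey \cite{BC}. Adamczak \cite{A} treated matrices
with independent unconditional log-concave rows. Adamczak and Chafa\"{\i}
\cite{AC} then removed the independence of the rows, and their theorem is the
subject of this note.

A random vector in $\R^N$ is \emph{isotropic} if it has mean zero and identity
covariance. It is \emph{unconditional} if changing the sign of any one
coordinate preserves its law. It is \emph{log-concave} if, on the affine hull
of its support, it has a density $e^{-V}$ with $V$ convex and possibly
infinite. These words are applied to a real $n\times n$ matrix by listing its
entries as a vector of $\R^{n^2}$.

\begin{theorem}[Circular law, Adamczak and Chafa\"{\i} \cite{AC}]\label{thm:main}
  For each $n\ge1$ let $A_n$ be an isotropic unconditional log-concave real
  $n\times n$ random matrix, all of them living on the same probability space.
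  Almost surely, $\nu_{A_n/\sqrt n}$ converges weakly to the uniform
  probability measure on the unit disc.
\end{theorem}

The only earlier proof we know is the original one. It imports from \cite{A}
the limiting singular value distribution of $Y=A_n/\sqrt n-z\id$, and then
bounds separately the largest, the smallest and the intermediate singular
values of $Y$. These bounds involve a comparison with the exponential measure,
Talagrand's inequality, nets and incompressible vectors. Some ingredients have
since been sharpened: see \cite{FLM} for the smallest singular value of the
unshifted matrix and \cite{MZ} for the Poincar\'e constant.

We keep Girko's reduction to $\log\det(YY^*)$, but replace all three singular
value bounds by the inequality
\[
  \E\left(\frac{\det(YY^*+\eta^2\id)}{\det(YY^*)}\right)^{1/4}
  \le\exp(C\eta^{2/9}n).
\]
The ratio is a sum of products of inverse squared distances from rows to spans
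of other rows. The rows can be integrated out one at a time in spite of their
dependence. If the span has codimension $d$, we lose a factor $n/d$ by ignoring
its position relative to the coordinate axes. These losses only affect the
exponent of $\eta$, and this is why no incompressibility is needed. The
regularized logarithmic determinant is smooth, so Lindeberg's method compares
it with its Gaussian analogue, which a second moment computation evaluates. The
only non-elementary fact used about log-concave measures is a Poincar\'e
inequality, which \cite{AC} uses as well.

Several of these ideas have earlier sources. Distances from rows to subspaces
are central in \cite{TV}, and their negative moments appear in the Gaussian
case in \cite{Sniady}. Conditioning on the other rows, and controlling small
entries by a density bound, both come from \cite{AC}. Fractional moments and
minors of an inverse matrix are familiar from random Schr\"odinger operators
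\cite{AM,Minami}, and a minor expansion is used in \cite{CFG} to compare a
regularized determinant with a randomly perturbed one. Lindeberg's method for
matrices with dependent entries is developed in \cite{Chatterjee}. Comparing a
determinant with its second moment, through concentration of a regularized
logarithm, goes back to work on permanent estimators \cite{FRZ,CV}. Han and
Song \cite{HS} recently derived circular laws from the second moment of the
characteristic polynomial, for independent entries with a variance profile. Our
Proposition \ref{prop:gauss} is a simple instance of the principle behind their
work, although their row resampling argument relies on an independence that is
absent here. The step which appears to be new is the displayed inequality
(Lemma \ref{le:ratio}) and its proof.

\subsection*{Outline}
Section \ref{sec:facts} lists the facts we quote and two short consequences.
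Section \ref{sec:reduction} derives Theorem \ref{thm:main} from the bound on
the ratio of determinants, and Section \ref{sec:ratio} proves that bound.

\subsection*{Notations}
The letter $C$ stands for a positive absolute constant, not always the same
one. We write $|\cdot|$ for the Euclidean norm of a vector or the cardinality
of a set, and $\|\cdot\|$, $\|\cdot\|_\HS$ for the operator and
Hilbert--Schmidt norms. Lipschitz constants of functions of a matrix refer to
$\|\cdot\|_\HS$. For $I\subset\{1,\dots,n\}$, $M_I$ is the principal submatrix
of $M$ indexed by $I$, and $\det M_\emptyset=1$.

\section{Background on log-concave measures}\label{sec:facts}

Log-concave vectors have moments of all orders, and their affine images are
log-concave \cite{Borell}. An isotropic unconditional log-concave vector has a
density $f$ which can be taken log-concave and even in each variable. Its
subvectors are again isotropic, unconditional and log-concave. The conditional
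law of some of its coordinates given the others has a density proportional to a
section of $f$. It is therefore unconditional and log-concave, though in
general not isotropic.

We quote three standard results. For the first, see \cite[Section 5]{LV}.

\begin{theorem}[Dimension one]\label{thm:1d}
  A real log-concave random variable $\xi$ of variance one has a density
  bounded by $1$, and $\E(\xi-\E\xi)^4\le C$.
\end{theorem}

In particular, whatever the mean of $\xi$,
\begin{equation}\label{eq:1d}
  \E|\xi|^{-1/2}\le 1+\int_{-1}^1|t|^{-1/2}\,dt=5.
\end{equation}

The second is due to Klartag \cite{Klartag}; see also \cite{BCE}. The logarithm
can be removed \cite{MZ}, but we do not need this.

\begin{theorem}[Poincar\'e inequality]\label{thm:poincare}
  Let $X$ be isotropic, unconditional and log-concave in $\R^N$, and let
  $g\colon\R^N\to\R$ be $L$-Lipschitz. Then $\Var g(X)\le CL^2\log^2(N+1)$.
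\end{theorem}

The third can be found in \cite{Ledoux}.

\begin{theorem}[Gaussian concentration]\label{thm:gauss}
  Let $G$ be a standard Gaussian vector in $\R^N$, and let $g\colon\R^N\to\R$
  be $L$-Lipschitz. Then $\log\E e^{g(G)}\le\E g(G)+L^2/2$.
\end{theorem}

We will use two multidimensional versions of \eqref{eq:1d}.

\begin{lemma}[Negative moment of the norm]\label{le:norm}
  If $W$ is log-concave in $\R^m$ and $\sigma^2=\E|W-\E W|^2>0$, then
  $\E|W|^{-1/2}\le5\sigma^{-1/2}$.
\end{lemma}

\begin{proof}
  Let $\sigma_l^2=\Var W_l$. With sums restricted to $\sigma_l>0$, the
  convexity of $t\mapsto t^{-1/4}$ gives
  \[
    \Big(\frac{|W|^2}{\sigma^2}\Big)^{-1/4}
    \le\Big(\sum_l\frac{\sigma_l^2}{\sigma^2}\,
       \frac{W_l^2}{\sigma_l^2}\Big)^{-1/4}
    \le\sum_l\frac{\sigma_l^2}{\sigma^2}\,
       \Big|\frac{W_l}{\sigma_l}\Big|^{-1/2}.
  \]
  Take expectations and apply \eqref{eq:1d}.
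\end{proof}

\begin{lemma}[Negative moment of the product]\label{le:product}
  If $X$ is isotropic, unconditional and log-concave in $\R^k$, then
  $\E\prod_{i=1}^k|X_i|^{-1/2}\le C^k$.
\end{lemma}

\begin{proof}
  We first recall why the density $f$ of $X$ is at most $100^k$, a classical
  type of bound (see \cite{BN}). On the box with vertices
  $(\pm x_1,\dots,\pm x_k)$ we have $f\ge f(x)$. Hence $f(x)\le f(0)$ and
  $f(x)\prod_i|x_i|\le1$. Since also $f(x/2)^2\ge f(0)f(x)$,
  \[
    \frac{2^k}{\sqrt{f(0)}}\ge\int\sqrt f
    \ge\E\prod_i|X_i|^{1/2}
    \ge\prod_i\exp\big(\tfrac12\E\log|X_i|\big)\ge5^{-k},
  \]
  by Jensen's inequality and \eqref{eq:1d}. This gives the density bound.
  Applying it to every subvector of $X$, we get
  \[
    \E\prod_i|X_i|^{-1/2}
    \le\E\prod_i\big(1+|X_i|^{-1/2}\mathbf 1_{\{|X_i|\le1\}}\big)
    \le\sum_{T\subset\{1,\dots,k\}}(100\cdot4)^{|T|}=401^k.\qedhere
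  \]
\end{proof}

\section{Proof of the circular law by reduction to a determinant bound}
\label{sec:reduction}

Fix $z\in\C$. For a real $n\times n$ matrix $A$ and $\eta\ge0$, set
\[
  F_\eta(A)=\log\det(YY^*+\eta^2\id),
  \qquad\text{where}\quad Y=\frac{A}{\sqrt n}-z\id .
\]
Our goal is to show that $\frac1nF_0(A_n)$ tends almost surely to
\[
  u(z)=\begin{cases}
    |z|^2-1&\text{if }|z|\le1,\\
    \log|z|^2&\text{if }|z|>1.
  \end{cases}
\]
Throughout this section $G_n$ is an $n\times n$ matrix of i.i.d.\ standard real
Gaussian entries, independent of $A_n$. It satisfies the hypotheses of Theorem
\ref{thm:main}. The key estimate, whose proof is given in Section
\ref{sec:ratio}, is the following.

\begin{lemma}[Cost of the regularization]\label{le:ratio}
  Let $A$ be an isotropic unconditional log-concave $n\times n$ random matrix,
  let $M$ be a deterministic complex $n\times n$ matrix, and let
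  $Y=A/\sqrt n+M$. Then $Y$ is almost surely invertible and, for all $\eta>0$,
  \[
    \E\left(\frac{\det(YY^*+\eta^2\id)}{\det(YY^*)}\right)^{1/4}
    \le\exp(C\eta^{2/9}n).
  \]
\end{lemma}

We also need derivative bounds for $F_\eta$ when $\eta>0$. Write
\[
  H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad
  R=(H-\ii\eta\id)^{-1},\qquad
  \widehat E=\frac1{\sqrt n}\begin{pmatrix}0&E\\E^*&0\end{pmatrix},
\]
where $E$ is a real $n\times n$ matrix. The eigenvalues of $H$ are the singular
values of $Y$ and their negatives, so $F_\eta(A)=\log|\det(H-\ii\eta\id)|$ and
$\|R\|\le1/\eta$. Since $\partial_ER=-R\widehat ER$, the directional
derivatives of $F_\eta$ satisfy
\[
  \partial_EF_\eta=\Re\Tr(R\widehat E),\qquad
  \partial_{E'}\partial_E^2F_\eta
  =2\Re\Tr(R\widehat{E'}R\widehat ER\widehat E).
\]
Now $\|R\|_\HS\le\sqrt{2n}/\eta$, and $\|\widehat E\|_\HS=\sqrt{2/n}$ when
$\|E\|_\HS=1$. Therefore, for every such $E$,
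\begin{equation}\label{eq:lip}
  F_\eta\text{ is }2\eta^{-1}\text{-Lipschitz},\qquad
  \partial_E^2F_\eta\text{ is }6\eta^{-3}n^{-3/2}\text{-Lipschitz}.
\end{equation}

\begin{proposition}[Comparison with the Gaussian matrix]\label{prop:lindeberg}
  For all $\eta>0$,
  \[
    |\E F_\eta(A_n)-\E F_\eta(G_n)|\le C\eta^{-3}\sqrt n\,\log(n+1).
  \]
\end{proposition}

\begin{proof}
  Let $N=n^2$, $F=F_\eta$ and $L=6\eta^{-3}n^{-3/2}$. List the entries of $A_n$
  and $G_n$ as $x_1,\dots,x_N$ and $g_1,\dots,g_N$, and put
  $W_i=(x_1,\dots,x_{i-1},0,g_{i+1},\dots,g_N)$. With $(e_i)$ the canonical
  basis of $\R^N$,
  \[
    F(A_n)-F(G_n)=\sum_{i=1}^N\big(F(W_i+x_ie_i)-F(W_i+g_ie_i)\big).
  \]
  By Taylor's formula and \eqref{eq:lip}, the $i$-th term equals
  \[
    (x_i-g_i)\,\partial_iF(W_i)+\tfrac12(x_i^2-g_i^2)\,\partial_i^2F(W_i)
  \]
  up to an error at most $L(|x_i|^3+|g_i|^3)$, whose mean is at most $CL$ by
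  Theorem \ref{thm:1d}. The first order term has mean zero, because changing
  the signs of $x_i$ and $g_i$ preserves the law of $(x_i,g_i,W_i)$. As $g_i$
  is independent of $W_i$, the second order term has mean
  $\frac12\E[(x_i^2-1)\partial_i^2F(W_i)]$. For fixed $G_n$, the quantity
  $\partial_i^2F(W_i)$ is an $L$-Lipschitz function of $A_n$, and $x_i^2-1$ is
  centered. The Cauchy--Schwarz inequality and Theorems \ref{thm:1d} and
  \ref{thm:poincare} thus bound this mean by $CL\log(N+1)$ in absolute value.
  It remains to sum over $i$.
\end{proof}

From now on we take $\eta=\eta_n=n^{-1/8}$.

\begin{proposition}[The Gaussian limit]\label{prop:gauss}
  As $n\to\infty$, $\frac1n\E F_\eta(G_n)\to u(z)$.
\end{proposition}

\begin{proof}
  Let $D_n=\E e^{F_0(G_n)}=\E|\det(G_n/\sqrt n-z\id)|^2$. Theorem
  \ref{thm:gauss}, \eqref{eq:lip} and $F_\eta\ge F_0$ give
  \[
    \E F_\eta(G_n)\ge\log\E e^{F_\eta(G_n)}-2\eta^{-2}\ge\log D_n-2n^{1/4}.
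  \]
  Lemma \ref{le:ratio} and two applications of Jensen's inequality give
  \[
    \E F_\eta(G_n)\le\E F_0(G_n)+C\eta^{2/9}n\le\log D_n+Cn^{35/36}.
  \]
  The value of $D_n$ is well known (see \cite{Edelman}). Expand
  $\det(G_n/\sqrt n-z\id)$ in principal minors of $G_n$. These are orthogonal
  in $L^2$, and those of order $k$ have second moment $k!$. Hence
  \[
    D_n=\sum_{k=0}^n\binom nk\frac{k!}{n^k}|z|^{2(n-k)}
       =\frac{n!}{n^n}\sum_{j=0}^n\frac{(n|z|^2)^j}{j!}.
  \]
  Up to a factor at most $n+1$, the last sum equals its largest term, which has
  index $j=\min(n,\lfloor n|z|^2\rfloor)$. Stirling's formula then yields
  $\frac1n\log D_n\to u(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\varepsilon>0$. By Lemma \ref{le:ratio} and Markov's inequality,
  \[
    \p\big(|F_\eta(A_n)-F_0(A_n)|\ge\varepsilon n\big)
    \le\exp\big(Cn^{35/36}-\varepsilon n/4\big).
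  \]
  By Theorem \ref{thm:poincare}, \eqref{eq:lip} and Chebyshev's inequality,
  \[
    \p\big(|F_\eta(A_n)-\E F_\eta(A_n)|\ge\varepsilon n\big)
    \le C\varepsilon^{-2}n^{-7/4}\log^2(n+1).
  \]
  Both bounds are summable, and $\frac1n\E F_\eta(A_n)\to u(z)$ by Propositions
  \ref{prop:lindeberg} and \ref{prop:gauss}. Writing $\nu_n=\nu_{A_n/\sqrt n}$,
  we conclude from the Borel--Cantelli lemma that, for each fixed $z$,
  \[
    u_n(z):=\int\log|z-\lambda|^2\,\nu_n(d\lambda)=\frac1nF_0(A_n)
    \longrightarrow u(z)\quad\text{almost surely.}
  \]
  By Fubini's theorem, almost surely $u_n\to u$ Lebesgue almost everywhere.

  The rest is the usual argument, as in \cite{TV,BC}. Since
  $\E\|A_n\|_\HS\le n$, Theorem \ref{thm:poincare} gives
  $\p(\|A_n\|_\HS>2n)\le Cn^{-2}\log^2(n+1)$. So almost surely, for large $n$,
  Schur's inequality gives
  $\int|\lambda|^2\,\nu_n(d\lambda)\le n^{-2}\|A_n\|_\HS^2\le4$. For a compact
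  set $K\subset\C$, the norm of $z\mapsto\log|z-\lambda|^2$ in $L^2(K)$ is at
  most $C_K(1+|\lambda|)$, with $C_K$ depending only on $K$. Thus, almost
  surely, $(u_n)$ is bounded in $L^2(K)$ for every $K$, and so $u_n\to u$ in
  $L^1_{\mathrm{loc}}(\C)$. Taking Laplacians in the sense of distributions,
  \[
    \nu_n=\frac{\Delta u_n}{4\pi}\longrightarrow
    \frac{\Delta u}{4\pi}=\frac1\pi\mathbf 1_{\{|z|\le1\}},
  \]
  where we used that $u$ is $C^1$ across the unit circle. The $\nu_n$ and their
  limit are probability measures, so the convergence is weak.
\end{proof}

\section{Proof of the determinant bound}\label{sec:ratio}

We need a distance estimate that applies to the conditional law of a row. For
this reason it must not assume isotropy. For $x\in\R^n$ let
$S(x)=\sum_{j=1}^n|x_j|^{-1/2}$.

\begin{lemma}[Distance to a fixed subspace]\label{le:distance}
  Let $X$ be an unconditional log-concave random vector in $\R^n$ with a
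  density. Let $v\in\C^n$, and let $P$ be an orthogonal projection of $\C^n$ of
  rank $d\ge1$. Then
  \[
    \E|P(X+v)|^{-1/2}\le5d^{-5/4}\,\E S(X).
  \]
\end{lemma}

\begin{proof}
  The vector $P(X+v)$ is log-concave in $\C^n\equiv\R^{2n}$. By
  unconditionality, $X$ is centered with uncorrelated coordinates, so
  $\E|PX|^2=\sum_jP_{jj}\E X_j^2$. This is positive, since $0\le P_{jj}\le1$
  and $\sum_jP_{jj}=d$. Lemma \ref{le:norm} and Jensen's inequality now give
  \[
    \E|P(X+v)|^{-1/2}
    \le5d^{-1/4}\Big(\sum_j\frac{P_{jj}}d\,\E X_j^2\Big)^{-1/4}
    \le5d^{-1/4}\sum_j\frac{P_{jj}}d\,\E|X_j|^{-1/2},
  \]
  and we bound each $P_{jj}$ by $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:ratio}]
  The determinant of $Y$ is a nonzero polynomial in the entries of $A$, which
  have a joint density. So $Y$ is almost surely invertible. Let
  $X_1,\dots,X_n$ be the rows of $A$, let $Z_1,\dots,Z_n$ be those of
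  $\sqrt n\,Y=A+\sqrt nM$, and let $\Gamma=nYY^*$ be the Gram matrix of the
  $Z_i$. Expanding in principal minors,
  \begin{equation}\label{eq:expansion}
    \frac{\det(YY^*+\eta^2\id)}{\det(YY^*)}
    =\frac{\det(\Gamma+n\eta^2\id)}{\det\Gamma}
    =\sum_{I\subset\{1,\dots,n\}}(n\eta^2)^{|I|}\,
      \frac{\det\Gamma_{I^c}}{\det\Gamma}.
  \end{equation}

  \medskip
  \noindent\textit{Step 1. Integrating out the rows.}
  Fix $I=\{i_1,\dots,i_k\}$. For $1\le d\le k$, let $\rho_d$ be the distance
  from $Z_{i_d}$ to the complex span of the rows $Z_j$ with
  $j\notin\{i_1,\dots,i_d\}$. This span has codimension $d$ almost surely. The
  base times height formula for Gram determinants reads
  \[
    \det\Gamma=\rho_1^2\cdots\rho_k^2\,\det\Gamma_{I^c}.
  \]
  Condition on all the rows except $X_{i_d}$. The span is then fixed, and the
  law of $X_{i_d}$ is unconditional and log-concave, with a density. By Lemma
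  \ref{le:distance}, every nonnegative function $V$ of the other rows satisfies
  \[
    \E\big[\rho_d^{-1/2}\,V\big]\le5d^{-5/4}\,\E\big[S(X_{i_d})\,V\big].
  \]
  The distances $\rho_{d+1},\dots,\rho_k$ do not involve the row $X_{i_d}$. We
  may therefore apply this inequality for $d=1,\dots,k$ in turn, with
  \[
    V=S(X_{i_1})\cdots S(X_{i_{d-1}})\,\rho_{d+1}^{-1/2}\cdots\rho_k^{-1/2}.
  \]
  The result is
  \[
    \E\Big(\frac{\det\Gamma_{I^c}}{\det\Gamma}\Big)^{1/4}
    =\E\prod_{d=1}^k\rho_d^{-1/2}
    \le\frac{5^k}{(k!)^{5/4}}\,\E\prod_{i\in I}S(X_i)
    \le\frac{(Cn)^k}{(k!)^{5/4}}.
  \]
  In the last step we expanded $\prod_{i\in I}S(X_i)$ into $n^k$ terms. Each
  involves $k$ distinct entries of $A$, and so has mean at most $C^k$ by Lemma
  \ref{le:product}.

  \medskip
  \noindent\textit{Step 2. Summing over the minors.}
  The function $t\mapsto t^{1/4}$ is subadditive, and there are at most
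  $n^k/k!$ sets $I$ of size $k$. Hence the fourth root of \eqref{eq:expansion}
  has mean at most
  \[
    \sum_{k=0}^n\frac{n^k}{k!}\,(n\eta^2)^{k/4}\,\frac{(Cn)^k}{(k!)^{5/4}}
    =\sum_{k=0}^n\Big(\frac{a^k}{k!}\Big)^{9/4}
    \le\Big(\sum_{k=0}^\infty\frac{a^k}{k!}\Big)^{9/4}=e^{9a/4},
  \]
  where $a=C^{4/9}\eta^{2/9}n$. This is the required bound.
\end{proof}

\end{document}
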